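\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cut}{cut}

\title{Sector-Stable Polynomials and Low-Influence Elements:\\ An Elementary Proof of Rapid Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Alimohammadi, Anari, Shiragur, and Vuong: if the generating polynomial of a distribution on $k$-sets has no roots in a sector of constant aperture, then a $k\leftrightarrow k-O(1)$ down-up walk has relaxation time $k^{O(1)}$. Earlier proofs establish spectral independence, through Schwarz's lemma or the Pick representation, and then apply a local-to-global theorem. We show that spectral independence is not needed. Factoring one univariate polynomial yields, for any event, a single element with little influence on it. Splitting the distribution along that element bounds the conductance by induction. The argument uses no conformal maps or correlation matrices, and the only result it imports is Cheeger's inequality. The price is larger constants.
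\end{abstract}

\section{Introduction}

Consider nonnegative weights $\mu:\binom{[n]}{k}\to\R_{\geq 0}$, and the task of drawing a set $S$ with probability proportional to $\mu(S)$. We scale $\mu$ to be a probability distribution. A natural sampler repeatedly forgets a few elements of its current set and draws them again.

\begin{definition}[Down-Up Random Walks]
One step of the $k\leftrightarrow\ell$ down-up walk from a set $S$ in the support of $\mu$ picks a uniformly random $T\subseteq S$ of size $\ell$. It then moves to a sample $S'$ of $\mu$ conditioned on $S'\supseteq T$.
\end{definition}

When $k-\ell=O(1)$, a step needs only polynomially many evaluations of $\mu$. The number of steps required can be bounded in terms of the roots of a polynomial.

\begin{definition}[Generating Polynomial]
The generating polynomial of $\mu$ is
\[ g_\mu(z_1,\dots,z_n):=\sum_S\mu(S)\prod_{i\in S}z_i. \]
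\end{definition}

\begin{definition}[Sector-Stability]
For $0<\alpha\leq 1$, let $\Gamma_\alpha:=\{z\in\C\setminus\{0\}:|\arg z|<\alpha\pi/2\}$, the open sector of aperture $\alpha\pi$. A polynomial in $n$ variables is $\Gamma_\alpha$-stable if it has no root in $\Gamma_\alpha^n$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of Alimohammadi, Anari, Shiragur, and Vuong \cite[Theorem 4]{AASV21}, which we state with explicit constants.

\begin{theorem}\label{thm:main}
Let $0<\alpha\leq 1$ and $r=\lceil 64/\alpha^2\rceil$. Suppose that $\mu$ is a distribution on $\binom{[n]}{k}$ with $k\geq r$ and that $g_\mu$ is $\Gamma_\alpha$-stable. Then the $k\leftrightarrow(k-r)$ down-up walk has relaxation time at most $15\binom{k}{r}^4$.
\end{theorem}

If $k<r$, we take $\ell=0$ and the walk samples $\mu$ in one step. A sector of aperture larger than $\pi$ contains $\Gamma_1$. So every sector of aperture $\Omega(1)$ gives $\ell=k-O(1)$ and relaxation time $k^{O(1)}$, with no dependence on $n$ or on the weights. This is the full statement in \cite{AASV21}. As usual, a mixing bound follows \cite[Chapter 12]{LP17}.

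\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the walk started at $S_0$ is within total variation distance $\epsilon$ of $\mu$ after $O\bigl(k^{4r}\log\frac{1}{\epsilon\,\mu(S_0)}\bigr)$ steps.
\end{corollary}

\subsection{Application: Planar Matchings}

The main use of the theorem in \cite{AASV21} is to sample and approximately count matchings of a given size in planar graphs. The set of unmatched vertices has a $\Gamma_{1/2}$-stable generating polynomial \cite[Lemma 9]{AASV21}, and planarity makes its coefficients computable. Theorem~\ref{thm:main} then supplies a polynomial time sampler. We do not revisit this reduction, and nothing below depends on it.

\subsection{Techniques and Related Work: Spectral Independence}

The earlier proofs known to us all pass through spectral independence \cite{ALO20} or a stronger property. In \cite{AASV21}, a row sum of the correlation matrix is expressed as the derivative of a holomorphic map between two strips. Conformal maps to the disk and Schwarz's lemma bound this derivative, and hence the top eigenvalue of the matrix. A local-to-global theorem for high-dimensional expanders, adapted from Alev and Lau \cite{AL20}, turns the eigenvalue bounds for all links into a spectral gap.

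Both halves have since been reworked. Chen, Liu, and Vigoda \cite{CLV21} extended the analytic half to other root-free regions. Chen and Eldan \cite{CE22} replaced the expander theory by a short martingale argument, which still takes spectral independence as its input. Recently Anari \cite{Ana26} found the sharp form of the analytic half, using a generalized Descartes rule and the Pick representation. Combined with entropic independence \cite{AJKPV21}, this gives the optimal order $k^{1/\alpha}$ for the walk that resamples $\lceil 1/\alpha\rceil$ elements.

These arguments reveal a \emph{uniformly random} element of $S$. They must therefore control the mean square influence of all elements on a test function. This is an operator norm bound, and proving it is where they need complex function theory.

\subsection{Techniques and Related Work: Low-Influence Elements}

Our observation is that the element to reveal may be chosen \emph{after} seeing the event whose boundary we want to bound. One good element is then enough, and one is easy to find.

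\begin{theorem}\label{thm:influence}
Suppose that $k\geq 1$, that $g_\mu$ is $\Gamma_\alpha$-stable, and that $A\subseteq\binom{[n]}{k}$. For $S\sim\mu$, some element $i$ with $\P[i\in S]>0$ satisfies
\[ \bigl|\P[S\in A\mid i\in S]-\P[S\in A]\bigr|\leq\frac{1}{2\alpha\sqrt{k}}. \]
\end{theorem}

The proof, in Section~\ref{sec:influence}, writes the variance of a count $|S\cap B|$ as a sum over at most $k$ roots and applies Cauchy--Schwarz. In Section~\ref{sec:walks} we take a worst distribution for the desired conductance bound and split it along the element $i$. One part is covered by induction on $k$, and the other is no worse than the distribution we started with. This closes the argument.

Several ingredients have precedents. The formula for a variance in terms of roots is classical; see \cite{MS18} for related uses. Conductance bounds by inductive conditioning go back to Feder and Mihail \cite{FM92}, who also select an element according to a given event. Our split is a one-coordinate step of the negative-fields localization in \cite{CE22}, and that paper also uses Cauchy--Schwarz to pass from test functions to linear statistics. Eldan and Shamir \cite{ES20} derive concentration from covariance bounds under all external fields. Passing to an extremal measure is familiar from localization in convex geometry \cite{FG04}, and our potential function is a reflected Huber loss \cite{Hub64}. To our knowledge, the reduction of rapid mixing to Theorem~\ref{thm:influence} is new.

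The gain is in simplicity only. Our constants are far from those of \cite{Ana26}, although Remark~\ref{rem:aperture} recovers the order $O(1/\alpha)$ for both $r$ and the exponent. We do not reprove the other results of \cite{AASV21}, such as fractional log-concavity.

\section{Preliminaries}

We fix $n$, $\alpha$, and $r=\lceil 64/\alpha^2\rceil$. For a family $A$ of sets we write $\mu(A)=\sum_{S\in A}\mu(S)$.

\subsection{Markov Chains}

Consider one step $S\to T\to S'$ of the down-up walk with $S\sim\mu$. Given $T$, the sets $S$ and $S'$ are independent and identically distributed. Hence the walk is reversible with respect to $\mu$. Its eigenvalues are nonnegative, because $\E[f(S)f(S')]=\E\bigl[\E[f(S)\mid T]^2\bigr]\geq 0$ for all real $f$. Its relaxation time is $1/(1-\lambda_2)$, where $\lambda_2$ is the second largest eigenvalue.

\begin{theorem}[Cheeger's Inequality {\cite{SJ89}; see \cite[Chapter 13]{LP17}}]\label{thm:cheeger}
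Let $S\to S'$ be one step, started from stationarity, of a finite Markov chain that is reversible with respect to $\mu$. If $h>0$ and $\P[S\in A,\,S'\notin A]\geq h\,\mu(A)$ whenever $\mu(A)\leq 1/2$, then $1-\lambda_2\geq h^2/2$.
\end{theorem}

\subsection{Polynomials and Sector-Stability}

Let $\cS_k$ be the set of probability distributions on $\binom{[n]}{k}$ with a $\Gamma_\alpha$-stable generating polynomial. The \emph{link} of $\mu$ at an element $i$ with $\P[i\in S]>0$ is the law of $S\setminus\{i\}$ given $i\in S$. The following facts are standard, and we include a proof for completeness.

\begin{proposition}\label{prop:closure}
The set $\cS_k$ is compact. If $\mu\in\cS_k$, then multiplying the weights of the sets containing $i$ by any $\lambda>0$ and normalizing gives a member of $\cS_k$. Every link of $\mu$ lies in $\cS_{k-1}$.
\end{proposition}

\begin{proof}
Given $z\in\Gamma_\alpha^n$, choose $\epsilon>0$ so that $z+s(\one-z)\in\Gamma_\alpha^n$ for all complex $s$ with $|s|<\epsilon$. For $\mu\in\cS_k$, the polynomial $s\mapsto g_\mu(z+s(\one-z))$ has at most $k$ roots $s_j$, all of modulus at least $\epsilon$. Therefore
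\[ 1=g_\mu(\one)=g_\mu(z)\prod_j(1-1/s_j)\leq|g_\mu(z)|\,(1+1/\epsilon)^k. \]
This lower bound on $|g_\mu(z)|$ survives limits, so $\cS_k$ is a closed subset of the probability simplex.

The reweighting substitutes $\lambda z_i$ for $z_i$, which preserves $\Gamma_\alpha$. Letting $\lambda\to\infty$ shows that $\mu$ conditioned on $i\in S$ lies in $\cS_k$. Its generating polynomial is $z_i$ times that of the link, so the link is stable too.
\end{proof}

\section{Down-Up Random Walks and Conductance}\label{sec:walks}

Here we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:influence}.

\begin{definition}[Cut]
Let $\mu$ be a distribution on $\binom{[n]}{k}$ with $k\geq r$, and let $A\subseteq\binom{[n]}{k}$. For each $T\in\binom{[n]}{k-r}$ put $a_T=\P_\mu[S\supseteq T,\,S\in A]$ and $b_T=\P_\mu[S\supseteq T,\,S\notin A]$. Define
\[ \cut(\mu,A):=\sum_T\min\{a_T,b_T\}. \]
\end{definition}

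As a sum of minima of linear functions, the cut is continuous and concave in $\mu$. We compare it with the following version of $\min\{x,1-x\}$, whose corner has been rounded off:
\[
\phi(x):=\begin{cases}
x & \text{if } 0\leq x\leq 1/4,\\
2x(1-x)-1/8 & \text{if } 1/4\leq x\leq 3/4,\\
1-x & \text{if } 3/4\leq x\leq 1.
\end{cases}
\]
This function is continuously differentiable, and $\phi''$ is $0$ or $-4$ on each piece. So $\phi$ is concave and $\phi(x)+2x^2$ is convex. Concavity gives $\phi(x)\leq\min\{x,1-x\}$, and also $\phi(x)\geq 3x/4$ on $[0,1/2]$.

The point of this shape is that a small step loses only a small \emph{fraction} of $\phi$, even near $0$ and $1$.

\begin{lemma}\label{lem:potential}
Let $m=(1-q)m_0+qm_1$, where $m_0,m_1\in[0,1]$ and $0\leq q\leq 1/2$. If $|m_1-m|\leq\delta\leq 1/16$, then
\[ \phi(m)\leq(1-q)\,\phi(m_0)+q\,(1+64\delta^2)\,\phi(m_1). \]
\end{lemma}

\begin{proof}
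We have $|m_1-m_0|=|m_1-m|/(1-q)\leq 2\delta\leq 1/8$. If $m_1\notin[1/8,7/8]$, then $\phi$ is affine between $m_0$ and $m_1$, and the claim is immediate. Otherwise $\phi(m_1)\geq 1/8$, and convexity of $\phi(x)+2x^2$ gives
\[ \phi(m)-(1-q)\phi(m_0)-q\phi(m_1)\leq 2q(1-q)(m_1-m_0)^2\leq 8q\delta^2\leq 64q\delta^2\phi(m_1).\qedhere \]
\end{proof}

\begin{theorem}\label{thm:cut}
For all $k\geq r$, all $\mu\in\cS_k$, and all $A\subseteq\binom{[n]}{k}$,
\[ \binom{k}{r}\cut(\mu,A)\geq\phi(\mu(A)). \]
\end{theorem}

\begin{proof}
We induct on $k$. For $k=r$ the only term is $T=\emptyset$, and the claim is $\min\{x,1-x\}\geq\phi(x)$.

Let $k>r$ and fix $A$. By compactness, we can choose $\mu\in\cS_k$ to minimize
\[ D(\mu):=\binom{k}{r}\cut(\mu,A)-\phi(\mu(A)). \]
We must show that $D(\mu)\geq 0$. Take the element $i$ given by Theorem~\ref{thm:influence}, and remove from $\mu$ half of the weight of every set containing $i$. This writes
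\[ \mu=(1-q)\mu_0+q\mu_1,\qquad q=\tfrac12\,\P_\mu[i\in S]\in(0,\tfrac12], \]
where $\mu_1$ is $\mu$ conditioned on $i\in S$, and $\mu_0\in\cS_k$ by Proposition~\ref{prop:closure}. Put $m=\mu(A)$, $m_0=\mu_0(A)$, and $m_1=\mu_1(A)$.

By the choice of $i$, we have $|m_1-m|\leq\delta:=1/(2\alpha\sqrt k)$, and $\delta^2\leq r/(256k)$ by the choice of $r$. So Lemma~\ref{lem:potential} applies and gives
\begin{equation}\label{eq:loss}
\phi(m)\leq(1-q)\,\phi(m_0)+q\Bigl(1+\frac rk\Bigr)\phi(m_1).
\end{equation}

Let $\nu\in\cS_{k-1}$ be the link of $\mu$ at $i$, and let $A'=\{S\setminus\{i\}:i\in S\in A\}$, so that $\nu(A')=m_1$. The terms of $\cut(\mu_1,A)$ with $T\ni i$ add up to $\cut(\nu,A')$. By induction,
\begin{equation}\label{eq:gain}
\binom{k}{r}\cut(\mu_1,A)\geq\frac{k}{k-r}\binom{k-1}{r}\cut(\nu,A')\geq\Bigl(1+\frac rk\Bigr)\phi(m_1).
\end{equation}

By concavity, $\cut(\mu,A)\geq(1-q)\cut(\mu_0,A)+q\cut(\mu_1,A)$. Combining this with \eqref{eq:loss} and \eqref{eq:gain}, and then using minimality, we get
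\[ D(\mu)\geq(1-q)D(\mu_0)\geq(1-q)D(\mu). \]
Since $q>0$, it follows that $D(\mu)\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\binom kr$ and suppose that $\mu(A)\leq 1/2$. A stationary step $S\to T\to S'$ passes through $T$ with probability $(a_T+b_T)/K$, and $S,S'$ are independent given $T$. Summing over the sets $T$ of positive probability and using Theorem~\ref{thm:cut},
\[
\P[S\in A,\,S'\notin A]=\frac1K\sum_T\frac{a_Tb_T}{a_T+b_T}\geq\frac{\cut(\mu,A)}{2K}\geq\frac{\phi(\mu(A))}{2K^2}\geq\frac{3}{8K^2}\,\mu(A).
\]
By Theorem~\ref{thm:cheeger}, the relaxation time is at most $128K^4/9\leq 15K^4$.
\end{proof}

\section{Sector-Stability Implies Low Influence}\label{sec:influence}

It remains to prove Theorem~\ref{thm:influence}.

\begin{lemma}\label{lem:variance}
If $\mu\in\cS_k$ and $B\subseteq[n]$, then $N=|S\cap B|$ satisfies $\Var_\mu(N)\leq k/(4\alpha^2)$.
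\end{lemma}

\begin{proof}
Let $P(y)=\E[y^N]$, a polynomial of degree at most $k$. For $w\in\Gamma_\alpha$, set $z_i=w$ on $B$ and $z_i=w^{-1}$ off $B$. Then $w^{-k}P(w^2)=g_\mu(z)\neq 0$. So every nonzero root $\zeta$ of $P$ has $\psi:=|\arg\zeta|\in[\alpha\pi,\pi]$, and
\[ |1-\zeta|^2=(1-|\zeta|)^2+4|\zeta|\sin^2(\psi/2)\geq 4|\zeta|\,(\psi/\pi)^2\geq 4\alpha^2|\zeta|. \]
Factoring $P$ and summing over its roots with multiplicity,
\[ \Var(N)=\frac{d^2}{dt^2}\log P(e^t)\Big|_{t=0}=\sum_\zeta\frac{-\zeta}{(1-\zeta)^2}\leq\frac{k}{4\alpha^2}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:influence}]
Let $f$ be the indicator of $S\in A$, so that $\Var(f)\leq 1/4$. Put $p_i=\P[i\in S]$ and $c_i=\Cov(f,\one[i\in S])$. Since $|S|=k$ always, $\sum_ip_i=k$ and $\sum_ic_i=0$. With $B=\{i:c_i>0\}$, Cauchy--Schwarz and Lemma~\ref{lem:variance} give
\[ \sum_i|c_i|=2\Cov(f,|S\cap B|)\leq\frac{\sqrt k}{2\alpha}=\frac{1}{2\alpha\sqrt k}\sum_ip_i. \]
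Hence some $i$ with $p_i>0$ has $|c_i|/p_i\leq 1/(2\alpha\sqrt k)$. Finally, $c_i/p_i=\P[S\in A\mid i\in S]-\P[S\in A]$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The two remarks below are not needed for it.

\begin{remark}\label{rem:general}
Stability entered only through Proposition~\ref{prop:closure} and Lemma~\ref{lem:variance}. Fix $C>0$, and consider the distributions $\mu$ with the following property: after any positive rescaling of the variables of $g_\mu$ and any sequence of links, leaving sets of size $j$, every count $|S\cap B|$ has variance at most $Cj$. This class is compact for each $k$, and it is closed under rescalings and links. The same proof, with $\delta=\sqrt{C/k}$, therefore gives the conclusion of Theorem~\ref{thm:main} for it with $r=\lceil 256C\rceil$.
\end{remark}

\begin{remark}\label{rem:aperture}
Obrechkoff's inequality (see \cite{EF16}) states that a polynomial of degree at most $k$ with nonnegative coefficients, not all zero, has at most $2\psi k/\pi$ nonzero roots with $|\arg\zeta|\leq\psi$. Order the nonzero roots in Lemma~\ref{lem:variance} by increasing $\psi$. The $j$-th one then has $\psi/\pi\geq\max\{\alpha,j/(2k)\}$, so
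\[ \Var(N)\leq\int_0^\infty\min\Bigl\{\frac{1}{4\alpha^2},\frac{k^2}{s^2}\Bigr\}\,ds=\frac k\alpha. \]
By Remark~\ref{rem:general}, Theorem~\ref{thm:main} also holds with $r=\lceil 256/\alpha\rceil$, which gives relaxation time $k^{O(1/\alpha)}$.
\end{remark}

\end{document}
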